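\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\title{K3-surfaces with involution and large symmetry:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

An automorphism of a K3-surface $X$ is \emph{symplectic} if it preserves the
holomorphic 2-form $\omega$, and an involution $\sigma$ is
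\emph{antisymplectic} if it changes the sign of $\omega$. The best known
antisymplectic involutions are the covering involutions of double covers of
Del Pezzo surfaces. Frantzen \cite{F1,F2} proved that an antisymplectic
involution with fixed points is of this kind once it commutes with a large
enough symplectic group.

By a \emph{triple} $(X,G,\sigma)$ we mean a K3-surface $X$, a finite group $G$
of symplectic automorphisms, and an antisymplectic involution $\sigma$ which
commutes with $G$ and has a fixed point. Our main purpose is a short proof of
Frantzen's theorem, given in Section~\ref{large}.

\begin{mainthm}\label{A}
Let $(X,G,\sigma)$ be a triple with $|G|>96$. Then $Y=X/\sigma$ is a Del Pezzo
surface and $\Pic(Y)^G$ has rank one, so that $Y$ is $G$-minimal. The set
$\Fix(\sigma)$ is a smooth connected curve of genus at least three, whose image
belongs to $|-2K_Y|$.
\end{mainthm}

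The proof in \cite{F1,F2} follows the branch curve through a complete reduction
of $Y$ to a $G$-minimal model. Rational branch curves are excluded in eight
cases. Elliptic branch curves and the minimality of $Y$ each need a further
argument. That proof quotes Nikulin's description of $\Fix(\sigma)$ and Zhang's
bound on its number of components \cite{Z}, and it uses Mukai's classification
of symplectic groups \cite{M} to lower the threshold from $108$ to $96$.

We replace these steps by one estimate. If $Y$ contains an orbit of disjoint
$(-1)$-curves, we take the branch curves which meet it and remove the points of
intersection. The resulting open curve has Euler characteristic at least $-18$,
whatever the genera of its components. Hurwitz's argument for punctured curves
(cf.\ Oikawa \cite{O}) then bounds $|G|$, and only spheres with at most two
punctures need separate attention. None of the three results just quoted is
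used. The idea of comparing $(-1)$-curves with branch curves through the Euler
characteristic of $Y$ is Frantzen's, and so is the short treatment of conic
bundles in Lemma~\ref{conic}. Example~\ref{sharp} shows that $96$ cannot be
lowered.

By \cite{M} there are eleven maximal finite symplectic groups, the \emph{Mukai
groups}. The second result of \cite{F1,F2} is a list of nine triples with $G$ a
Mukai group. As stated there it is false: Brandhorst and Hashimoto \cite{BH},
who use the Torelli theorem and computer calculations with lattices, point out
two missing cases, their 70d and 76a. In Section~\ref{mukai} we prove the
corrected statement by hand.

\begin{mainthm}\label{B}
Every triple in which $G$ is a Mukai group is equivalent to one of the eleven
triples of Table~\ref{tab}. Rows 3c and 8, which are absent from
\cite{F1,F2}, do occur.
\end{mainthm}

Here an \emph{equivalence} is an isomorphism of K3-surfaces which matches the
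groups and the involutions. In the last section we recover the remaining theorem
displayed in the introduction of \cite{F1}, which concerns $C_3\ltimes C_7$ and
is due to Frantzen and Huckleberry \cite{FH}.

\section{Finite groups acting on K3-surfaces}

This section fixes notation and states the two classical theorems on which the
proof of Theorem~\ref{A} rests. We write $e$ for the topological Euler
characteristic and fix a triple $(X,G,\sigma)$.

\subsection{Symplectic automorphisms}

\begin{theorem}[Nikulin \cite{N}]\label{nik}
A nontrivial symplectic automorphism of finite order has order
$2,3,4,5,6,7$ or $8$, and correspondingly $8,6,4,4,2,3$ or $2$ fixed points.
\end{theorem}

As in \cite{M}, averaging the Lefschetz formula over a subgroup $H<G$ gives
\begin{equation}\label{avg}
\dim H^*(X,\mathbb Q)^H=\frac1{|H|}\Big(24+\sum_{1\ne g\in H}|\Fix(g)|\Big).
\end{equation}
For $|H|=25$ and $|H|=27$ the right side would be $120/25$ and $180/27$, which
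are not integers. There is also no element of order $17$. By Sylow's theorem,
\begin{equation}\label{orders}
|G|\notin\{100,102,108\}.
\end{equation}

\subsection{The quotient by an antisymplectic involution}

At a fixed point, $\sigma$ has the linear form $\mathrm{diag}(1,-1)$. Hence
$\pi:X\to Y=X/\sigma$ is a double cover of a smooth surface, branched along a
nonempty disjoint union $B$ of smooth curves. The tensor $\omega^{-2}$ descends
to a $G$-invariant section $s$ of $-2K_Y$ with divisor $B$. In particular
$2K_Y$ has no sections. Since also $q(Y)=0$, the surface $Y$ is rational, and
$G$ acts effectively on it. By adjunction, a rational component of $B$ has
self-intersection $-4$, and a $(-1)$-curve $E$ has $E\cdot B=2$.

Let $\rho$ be the rank of $\Pic(Y)$. From $24=2e(Y)-e(B)$ and $h^{1,1}(X)=20$
we obtain
\begin{equation}\label{rho}
\rho=10+\tfrac12e(B)\le20 .
\end{equation}
A fixed point of $g\in G$ on $B$ is the image of a fixed point on $X$. So
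Theorem~\ref{nik} bounds the number of such points, and the stabilizer of a
component of $B$ acts effectively on that component. It follows that the
stabilizer $G_p$ of a point $p\in B$ is cyclic of order at most eight.

The next lemma is the usual parity argument for double covers. Its second part
is also contained in \cite{Z}.

\begin{lemma}\label{parity}
If a nonempty sum $B'$ of distinct components of $B$ is divisible by two in
$\Pic(Y)$, then $B'=B$. Moreover, $B$ has at most ten rational components.
\end{lemma}

\begin{proof}
Choose a rational function $f$ on $Y$ with divisor $B'-2L$. The divisor of
$\pi^*f$ is even and $\Pic(X)$ has no torsion, so $\pi^*f$ is a square, whereas
$f$ is not. Thus $\CC(X)=\CC(Y)(\sqrt f)$, and $\pi$ is branched exactly along
$B'$.

Let $n$ be the number of rational components. If there are no others, then
$n\le10$ by \eqref{rho}. If there are others, the first assertion shows that the
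rational components are linearly independent in $\Pic(Y)/2\Pic(Y)$. The
intersection form modulo two is nondegenerate and vanishes on their span, so
$n\le\rho/2\le10$.
\end{proof}

\begin{remark}\label{lift}
Conversely, let $s$ be a section of $-2K_Y$ with smooth nonempty divisor on a
rational surface $Y$. The equation $v^2=s$ defines a K3-surface in the total
space of $-K_Y$, with 2-form $v^{-1}$. Every automorphism of $Y$ preserving $s$
acts on it symplectically and commutes with $v\mapsto-v$.
\end{remark}

\subsection{Rational $G$-surfaces}

\begin{theorem}[Manin, Iskovskikh; see \cite{I} and {\cite[\S3]{DI}}]\label{mi}
Let a finite group $G$ act effectively on a smooth projective rational surface
$Y$. Then one of the following holds:
\begin{enumerate}
\item there is an equivariant morphism $Y\to\PP_1$ with general fiber $\PP_1$;
\item there is a $G$-orbit of pairwise disjoint $(-1)$-curves;
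\item $-K_Y$ is ample and $\Pic(Y)^G$ has rank one.
\end{enumerate}
\end{theorem}

\section{Large centralizers of antisymplectic involutions}\label{large}

We show that each of the first two alternatives of Theorem~\ref{mi} forces
$|G|\le96$.

\subsection{Conic bundles}

\begin{lemma}\label{conic}
Let $Y\to\PP_1$ be an equivariant morphism with general fiber $\PP_1$, and let
$N$ be the kernel of the action of $G$ on the base. Then $|N|\le4$, and either
$|G/N|\le24$ or $G\cong A_5$. In particular, $|G|\le96$.
\end{lemma}

\begin{proof}
An element $g\in N$ has a fixed point in every smooth fiber, so it fixes a curve
pointwise. Then $g^2$ fixes the preimage of this curve in $X$ pointwise, and
$g^2=1$. As $N$ acts effectively on a general fiber, $|N|\le4$. The elements of
$G/N<\PGL_2(\CC)$ have order at most eight, so $|G/N|\le24$ or $G/N\cong A_5$.
In the second case an element of order five centralizes $N$. There is no element
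of order ten, so $N$ is trivial.
\end{proof}

\subsection{Branch curves and $(-1)$-curves}

\begin{proposition}\label{key}
If $Y$ contains a $G$-orbit of pairwise disjoint $(-1)$-curves
$E_1,\dots,E_m$, then $|G|\le96$.
\end{proposition}

\begin{proof}
Let $P=B\cap\bigcup E_i$, let $B'$ be the union of the components of $B$ which
meet $P$, and put $U=B'\setminus P$. Let $k$ be the number of rational
components of $B$ outside $B'$. These $k$ curves and the $E_i$ are pairwise
disjoint and have negative self-intersection. The Hodge index theorem and
\eqref{rho} give
\[
m+k\le\rho-1=9+\tfrac12e(B)\le9+\tfrac12e(B')+k .
\]
Since $|P|\le2m$, we conclude that
\begin{equation}\label{eighteen}
-e(U)=|P|-e(B')\le18 .
\end{equation}
Now assume $|G|>96$.

\medskip\noindent
\emph{Case 1: every component of $U$ has negative Euler characteristic.}
Let $U_0$ be a component and $H$ its stabilizer. Suppose that $U_0/H$ has genus
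$h$, has $c\ge1$ punctures, and has branch points of orders $n_1,\dots,n_r$. By
the Riemann--Hurwitz formula, $-e(U_0)=|H|\delta$, where
\[
\delta=2h-2+c+\sum(1-1/n_i)>0 .
\]
Summing over the translates of $U_0$ and using \eqref{eighteen}, we see that
$|G|\delta$ is an integer not exceeding $18$. Hence $\delta<3/16$. A positive
value $\delta<1/2$ requires $h=0$, $c=1$, $r=2$, and then
$\delta=1-1/n_1-1/n_2$ is $1/6$ or at least $1/4$. So $\delta=1/6$, and $|G|$ is
$102$ or $108$. This contradicts \eqref{orders}.

\medskip\noindent
\emph{Case 2: some rational component $C$ of $B$ meets $P$ in one or two
points.} Choose $p\in C\cap P$, and let $E$ be the curve $E_i$ through $p$. By
Lemma~\ref{parity}, $C$ has $\ell\le10$ translates, and the orbit of $p$ has at
most $2\ell$ points. Thus
\[
96<|G|=|G_p|\cdot|G.p|\le2\ell\,|G_p| .
\]
Since $|G_p|\le8$, we have $\ell\ge7$. Since $|G|\ne100$, a generator $g$ of
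$G_p$ has order $6$, $7$ or $8$. It stabilizes $C$ and $E$, and it has two fixed
points on $C$.

We claim that $E\cdot C=2$. Otherwise $E$ meets $B\setminus C$ in a single
point, lying on a component $C'$, and this is a third fixed point of $g$. By
Theorem~\ref{nik}, $g$ has order seven and no further fixed point on $B$. The
cyclic cover $C'\to C'/\langle g\rangle$ then has exactly one branch point. This
is impossible, because a loop around a single puncture is a product of
commutators.

Therefore $E$ meets no other component of $B$, and $F=C+2E$ has
$F^2=-4+8-4=0$. Take $a\in G$ with $aC\ne C$. Then $F$ and $aF$ are disjoint, so
$(F-aF)^2=0$. Also $F-aF$ is orthogonal to a $G$-invariant ample class. By the
Hodge index theorem, $F=aF$ in $\Pic(Y)$. Hence $C+aC$ is divisible by two, and
$B=C+aC$ by Lemma~\ref{parity}. This contradicts $\ell\ge7$.
\end{proof}

\subsection{Rough classification}

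\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{conic} and Proposition~\ref{key}, the third alternative of
Theorem~\ref{mi} holds. The smooth divisor $B\in|-2K_Y|$ is then ample, hence
connected, and it has genus $K_Y^2+1\ge2$. The group $G$ acts effectively on
$B\cong\Fix(\sigma)$, so Hurwitz's bound $|G|\le84(g(B)-1)$ gives $g(B)\ge3$.
\end{proof}

\begin{example}\label{sharp}
Let $\Phi$ be a binary quartic vanishing at the vertices of a regular
tetrahedron in $\PP_1$. The group $(A_4\times A_4)\rtimes C_2$ multiplies the
section $\Phi(x)\Phi(y)$ of $-2K_{\PP_1\times\PP_1}$ by cube roots of unity. So
the stabilizer $G$ of this section has order $96$ or $288$. Blow up the sixteen
nodes of its divisor and apply Remark~\ref{lift}. In the resulting triple,
$\Fix(\sigma)$ consists of eight rational curves. Hence $|G|=96$, and the bound
in Theorem~\ref{A} is sharp.
\end{example}

\section{Mukai groups commuting with an antisymplectic involution}\label{mukai}

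This section proves Theorem~\ref{B}. We show at once that $Y$ is a Del Pezzo
surface for all eleven groups, and then proceed by degree. Like \cite{F1}, we use
the classical lists of automorphism groups of Del Pezzo surfaces.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & $G$ & $Y$ & equation of $B$\\ \hline
1a & $L_2(7)$ & $w^2=xy^3+yz^3+zx^3$ in $\PP(1,1,1,2)$ & $w$\\
1b & $L_2(7)$ & $\PP_2$ & $x^5y+y^5z+z^5x-5x^2y^2z^2$\\
2 & $A_6$ & $\PP_2$ & $10x^3y^3+9(x^5+y^5)z-45x^2y^2z^2$\\
 & & & $\quad-135xyz^4+27z^6$\\
3a & $S_5$ & $\sum x_i=\sum x_i^3=0$ in $\PP_4$ & $\sum x_i^2$\\
3b & $S_5$ & the quintic Del Pezzo surface & Wiman's curve\\
3c & $S_5$ & $\sum x_i=\sum x_i^2=0$ in $\PP_4$ & $\sum x_i^4$\\
8 & $H_{192}$ & $\PP_1\times\PP_1$ &
 $(x_0^4+x_1^4)(y_0^4+y_1^4)+12x_0^2x_1^2y_0^2y_1^2$\\
9 & $N_{72}$ & $\sum x_i^3=0$ in $\PP_3$ & $x_1x_2+x_3x_4$\\
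10 & $M_9$ & $\PP_2$ & $x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3)$\\
11a & $T_{48}$ & $\PP_2$ & $xy(x^4-y^4)+z^6$\\
11b & $T_{48}$ & $w^2=z^3+xy(x^4-y^4)$ in $\PP(1,1,2,3)$ & $z$
\end{tabular}
\caption{$X$ is the double cover of $Y$ branched along $B$, and $G$ consists of
all symplectic automorphisms commuting with the covering involution.}\label{tab}
\end{table}

Wiman's curve is the smooth $S_5$-invariant member of $|-2K_Y|$ studied in
\cite{DFL}; its plane model is the sextic $F_{S_5}$ of \cite{F1}. The curves in
rows 1 and 2 are the classical invariants of Klein's and Valentiner's groups (a
misprint of \cite{F1} in row 2 is corrected). The sextic in row 10 is the
classical invariant of the Hessian group of order $216$. The curve in row 3c is
Fricke's octavic \cite{E}.

\subsection{Preparations}

The Mukai groups are listed below, together with $\nu=|G|/\gcd(|G|,840)$. None
of them is contained in another \cite{M}.
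\[
\begin{array}{c|cccccc|ccccc}
G&S_5&L_2(7)&T_{48}&N_{72}&M_9&A_6&H_{192}&T_{192}&A_{4,4}&F_{384}&M_{20}\\ \hline
|G|&120&168&48&72&72&360&192&192&288&384&960\\
\nu&1&1&2&3&3&3&8&8&12&16&8
\end{array}
\]
Here $T_{48}=\GL_2(\mathbb F_3)$, while $N_{72}=C_3^2\rtimes D_8$ and
$M_9=C_3^2\rtimes Q_8$ with faithful irreducible actions on $C_3^2$. The group
$T_{192}=(Q_8*Q_8)\rtimes S_3$ has nontrivial center. We note two properties of
the first six groups.
\begin{itemize}
\item[(a)] Their only nontrivial Abelian normal subgroups are the center of
$T_{48}$, of index $24$, and $C_3^2$ in $N_{72}$ and $M_9$, of index $8$.
\item[(b)] Only $T_{48}$ embeds in $\GL_2(\CC)$, since the others have trivial
center and do not embed in $\PGL_2(\CC)$. It then acts on $\PP_1$ as the
octahedral group. So it has no semi-invariant binary forms of degree
$1,\dots,5$, and those of degree six are the multiples of $xy(x^4-y^4)$ in
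suitable coordinates.
\end{itemize}

\begin{lemma}\label{dp}
If $G$ is a Mukai group, then $Y$ is a Del Pezzo surface, $\Pic(Y)^G$ has rank
one, and $\nu$ divides $2d$, where $d=K_Y^2$. The pair $(Y,B)$ determines the
triple.
\end{lemma}

\begin{proof}
For $|G|>96$ the first two assertions are Theorem~\ref{A}. For $T_{48}$,
$N_{72}$ and $M_9$, the numbers of elements of order $2,3,4,6,8$ are
$(13,8,6,8,12)$, $(21,8,18,24,0)$ and $(9,8,54,0,0)$. In each case \eqref{avg}
gives five. So $H^2(X,\CC)^G$ is spanned by $\omega$, $\bar\omega$ and an ample
class (cf.\ \cite{M,BH}). Hence $\Pic(Y)^G$ has rank one and $B$ is ample.

All ramification orders of $B\to B/G$ divide $\gcd(|G|,840)$, so $\nu$ divides
$2g(B)-2=2d$ by the Riemann--Hurwitz formula. Finally, the symplectic
automorphisms commuting with $\sigma$ preserve the ample curve $\Fix(\sigma)$.
They form a finite group, which equals $G$ by maximality.
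\end{proof}

\begin{lemma}\label{unique}
In the situation of Lemma~\ref{dp}, suppose that $|G|>12d$ or that $G=M_9$.
Then every $G$-invariant section of $-2K_Y$ is a multiple of $s$.
\end{lemma}

\begin{proof}
By adjunction, any other invariant section restricts to a nonzero invariant
quadratic differential on $B$. Such a differential exists only if $B/G$ has
genus $h\ge1$ or there are at least four branch points. Then
$2d/|G|=2h-2+\sum(1-1/n_i)$ is at least $1/6$. It is at least $1/3$ unless $h=0$
and the branching is $(2,2,2,n)$, in which case $G$ is generated by involutions.
The group $M_9$ has $2d/|G|\le1/4$, and its quotient $Q_8$ is not generated by
involutions.
\end{proof}

\subsection{Classification of the quotient surface $Y$}

We determine the pair $(Y,G)$. The facts on $\Aut(Y)$ stated in the individual
cases are taken from \cite[\S\S4, 6]{DI}. The blow-ups of $\PP_2$ in one or two
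points contain an invariant $(-1)$-curve and do not occur. If $d\ne4,6,8$, then
$G$ is one of the first six groups, because $\nu\mid2d$.

\medskip\noindent\textbf{Degree nine.}
A finite subgroup of $\PGL_3(\CC)$ fixes a point, or has an Abelian normal
subgroup of index three or six, or is conjugate to one of six primitive groups.
These are $A_5$, $L_2(7)$, $A_6$, the Hessian group, its commutator subgroup
$M_9$, and a group of order $36$. By (a) and (b), we obtain the action of row
1b, 2 or 10, unless $G=T_{48}$ fixes a point. In that case $G$ acts linearly on
$(x,y)$ and fixes $z$. The coefficients of the powers of $z$ in the equation of
an invariant curve are semi-invariant. By (b), there is no smooth invariant
quartic, and $B$ is the sextic of row 11a.

\medskip\noindent\textbf{Degree eight.}
Here $Y=\PP_1\times\PP_1$. Since $\Pic(Y)^G$ has rank one, the subgroup $G_0$
preserving both rulings has index two. Lemma~\ref{conic} gives $|G_0|\le96$. As
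$\nu\mid16$, the group $G_0$ is $\SL_2(\mathbb F_3)$, or $A_5$, or has order
$96$. The first is impossible, since its center would act trivially on both
factors. The group $A_5$ acts effectively on both factors, which are exchanged
by $G$. If $|G_0|=96$, then by Lemma~\ref{conic} it acts on each factor as
$S_4$ with a kernel of order four. This kernel acts on the other factor as the
normal four-group $V<S_4$. So after conjugation
\[
G_0=\{(a,b)\in H\times H:\ \alpha(aN)=bN\},\qquad \alpha\in\Aut(H/N),
\]
where $(H,N)$ is $(A_5,1)$ or $(S_4,V)$. A further conjugation changes $\alpha$
by any inner automorphism.

The group $H$ is its own normalizer in $\PGL_2(\CC)$, and $H/N$ has trivial
center. Hence $G_0$ is its own normalizer in $\PGL_2(\CC)^2$, and $G$ is its
normalizer in $\Aut(Y)$. For $H=A_5$, an inner $\alpha$ gives $A_5\times C_2$.
Only one class of $\alpha$ remains, so the action of $S_5$ is that of row 3c.
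For $H=S_4$ we may take $\alpha=\mathrm{id}$, and $G$ is generated by $G_0$ and
the exchange of the factors. This group has trivial center, so it is not
$T_{192}$, and we are in row 8.

\medskip\noindent\textbf{Degree six.}
We have $\Aut(Y)=(\CC^*)^2\rtimes D_{12}$, where $D_{12}$ is the symmetry group
of the hexagon of $(-1)$-curves. The hexagon meets $B$ in at most twelve points,
so $|G|\le96$. The sum of an orbit of $(-1)$-curves is ample, so $G$ is
transitive on the six sides. Thus $G$ has an Abelian normal subgroup of index
$6$ or $12$, contrary to (a).

\medskip\noindent\textbf{Degree five.}
The surface is unique and $\Aut(Y)=S_5$. This gives row 3b.

\medskip\noindent\textbf{Degree four.}
The group $\Aut(Y)$ has a normal subgroup $C_2^4$ of index $1,2,4,6$ or $10$.
Comparing orders leaves only $G=T_{48}$ and index $6$, contrary to (a).

\medskip\noindent\textbf{Degree three.}
A smooth cubic surface with at least $48$ automorphisms has $54$ or $108$ of
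them, or is the Clebsch cubic with group $S_5$, or is the Fermat cubic with
group $C_3^3\rtimes S_4$. Comparing orders, we obtain row 3a or a group $G$ of
order $72$ on the Fermat cubic. In the second case we may assume that $G$
contains the Sylow subgroup $D_8=\langle(12),(13)(24)\rangle$. By (a),
$G\cap C_3^3$ has order nine. The $D_8$-module $C_3^3$ is the sum of a line and
an irreducible plane, so $G\cap C_3^3$ is this plane. It is generated by
$\mathrm{diag}(\zeta,\zeta^2,1,1)$ and $\mathrm{diag}(1,1,\zeta,\zeta^2)$, where
$\zeta=e^{2\pi i/3}$. This is the action of row 9.

\medskip\noindent\textbf{Degree two.}
The surface is a double plane branched along a smooth quartic $Q$, and
$\Aut(Y)=C_2\times\Aut(Q)$. Since $\nu\mid4$, the group $G$ is $S_5$, $L_2(7)$
or $T_{48}$. It has no direct factor $C_2$, so it embeds in
$\Aut(Q)<\PGL_3(\CC)$. By the discussion of degree nine, $G$ is Klein's group,
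whose only invariant quartic is Klein's. This gives row 1a.

\medskip\noindent\textbf{Degree one.}
The group fixes the base point $p$ of the pencil $|-K_Y|=\PP(T_pY)$. By (b),
$G=T_{48}$ acts on this pencil as the octahedral group. The anticanonical ring
has generators $x,y,z,w$ of degrees $1,1,2,3$. Since $B$ is irreducible, we may
take $z=s$. After completing the square, the relation is
\[
w^2=z^3+q_2(x,y)z^2+q_4(x,y)z+q_6(x,y).
\]
This form determines $w$ up to a scalar, so the $q_i$ are semi-invariant. By (b)
and the smoothness of $Y$, the pair $(Y,B)$ is that of row 11b.

\subsection{Identification of the branch curve}

\begin{proof}[Proof of Theorem~\ref{B}]
For $T_{48}$ we have already found $B$. In the other rows Lemma~\ref{unique}
applies, and it suffices to check that the listed section is $G$-invariant.

In row 8 the section is $u(x)u(y)+12v(x)v(y)$, where $u=x_0^4+x_1^4$ and
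$v=x_0^2x_1^2$. The group $V$ fixes $u$ and $v$. The generators $t\mapsto it$
and $t\mapsto(t+1)/(t-1)$ of $S_4$, lifted to $\SL_2(\CC)$, send $(u,v)$ to
$(-u,v)$ and to $(\frac12u+3v,\frac14u-\frac12v)$. Both substitutions preserve
the form $u^2+12v^2$, so the section is invariant.

In the remaining rows the listed curve is invariant, so $G$ multiplies the
section by a character. This character is trivial for the simple groups, and for
$M_9$ because it extends to the Hessian group. It is also trivial on every
involution with a fixed point outside the curve, since such an involution acts
trivially on the fiber of $-2K_Y$ at that point. In rows 3a--3c a transposition
fixes pointwise a curve of genus at most one, which is not the listed curve. In
row 9 the involutions $(12)$ and $(13)(24)$ fix $[0:0:1:-1]$ and $[1:1:-1:-1]$
respectively. In each case the conjugates of these involutions generate $G$.
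This completes the classification.

We check that the curves in rows 3c and 8 are smooth. At a singular point in
row 3c the vectors $(1)$, $(x_i)$, $(x_i^3)$ would be dependent, so the $x_i$
would take at most three values. By Newton's identities they are the roots of a
polynomial $T^5+aT^2+b\ne T^5$. This polynomial has at least four distinct
roots. Indeed, this is clear for $b=0$. For $b\ne0$ a multiple root is
determined by $5T^3=-2a$ and $3aT^2=-5b$, and the second derivative there is
$-6a\ne0$. In row 8 the curve is $r(x)=-12/r(y)$ with $r=u/v$. It is smooth
because the critical values $\pm2,\infty$ of $r$ differ from the critical values
$\mp6,0$ of $-12/r$.

By Remark~\ref{lift}, both rows define triples. The group constructed in row 8
has order $192$, trivial center and a quotient $S_3$. The only symplectic groups
of order $192$ are $H_{192}$, $T_{192}$ and $C_4^2\rtimes A_4$ \cite{X}, and the
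last has a normal Sylow $2$-subgroup. So the group is $H_{192}$.
\end{proof}

\section{The group $C_3\ltimes C_7$}

Let $G=C_3\ltimes C_7$ act on $\PP_2$ by cyclic permutation of the coordinates
and by $\mathrm{diag}(\lambda,\lambda^2,\lambda^4)$, where
$\lambda=e^{2\pi i/7}$. The invariant sextic forms are spanned by $x^2y^2z^2$
and $x^5y+y^5z+z^5x$. Put
\[
F_t=x^5y+y^5z+z^5x-3t\,x^2y^2z^2 .
\]
This curve meets the coordinate triangle only at its vertices, where it is
smooth. On the complement, $a=x^3/(yz^2)$ and $b=y^3/(zx^2)$ are local
coordinates, and the equation becomes $a+b+1/(ab)=3t$. So the curve is smooth for
$t^3\ne1$ and nodal for $t^3=1$. After blowing up the nodes, Remark~\ref{lift}
gives a triple $X_t$.

\begin{theorem}[\cite{F1,FH}]
Every K3-surface with a symplectic action of $C_3\ltimes C_7$ and a commuting
antisymplectic involution is equivalent to some $X_t$. The triples $X_t$ and
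$X_{t'}$ are equivalent if and only if $t^3=t'^3$.
\end{theorem}

\begin{proof}
The involution permutes the three fixed points of $C_7$, so it has a fixed point.
Contract orbits of disjoint $(-1)$-curves on $Y$ as long as possible, and call
the result $Z$. By Lemma~\ref{conic}, an equivariant fibration of $Z$ by rational
curves would embed $G$ in $\PGL_2(\CC)$, which is impossible. So $Z$ is a Del
Pezzo surface and $\Pic(Z)^G$ has rank one. Formula \eqref{avg} gives six for
both $G$ and $C_7$, so $\Pic(Z)^{C_7}$ has rank one as well. Hence $\Pic(Z)$ has
rank $1$ or $7$. In the second case $C_7$ would stabilize one of the $27$ lines,
giving a second invariant class. Thus $Z=\PP_2$.

The Schur multiplier of $G$ is trivial, and its two faithful three-dimensional
representations have the same image. So the action is the one above. The section
$s$ descends to an invariant sextic form, which is not a square because $X$ is
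irreducible. It is therefore a multiple of some $F_t$, and $X$ is equivariantly
birational, hence isomorphic, to $X_t$.

The map $\mathrm{diag}(1,\zeta,\zeta^2)$ identifies $X_t$ with $X_{\zeta t}$.
The case $t^3=1$ is distinguished by $Y\not\cong\PP_2$. Otherwise an equivalence
induces a projectivity which permutes the fixed points of $C_7$ and carries
$F_t$ to a multiple of $F_{t'}$. Modulo $G$ it is diagonal. The identity
$(x^5y)(y^5z)(z^5x)=(x^2y^2z^2)^3$ then gives $t^3=t'^3$.
\end{proof}

The surface $X_1$ is the Klein--Mukai surface of row 1a, because
$C_3\ltimes C_7<L_2(7)$ and the quotient in that row is not $\PP_2$.

\begin{thebibliography}{DFL}
\bibitem[BH]{BH} S. Brandhorst and K. Hashimoto, \emph{Extensions of maximal
symplectic actions on K3 surfaces}, Ann. H. Lebesgue 4 (2021), 785--809.
\bibitem[DFL]{DFL} I. Dolgachev, B. Farb and E. Looijenga, \emph{Geometry of the
Wiman--Edge pencil, I: algebro-geometric aspects}, Eur. J. Math. 4 (2018),
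879--930.
\bibitem[DI]{DI} I. Dolgachev and V. Iskovskikh, \emph{Finite subgroups of the
plane Cremona group}, in: Algebra, Arithmetic, and Geometry, Vol.~I, Progr.
Math. 269 (2009), 443--548.
\bibitem[E]{E} W. L. Edge, \emph{Fricke's octavic curve}, Proc. Edinburgh Math.
Soc. 27 (1984), 91--101.
\bibitem[F1]{F1} K. Frantzen, \emph{K3-surfaces with special symmetry},
dissertation, Ruhr-Universit\"at Bochum, 2008, arXiv:0902.3761.
\bibitem[F2]{F2} K. Frantzen, \emph{Classification of K3-surfaces with
involution and maximal symplectic symmetry}, Math. Ann. 350 (2011),
arXiv:0906.1867.
\bibitem[FH]{FH} K. Frantzen and A. Huckleberry, \emph{K3-surfaces with special
symmetry: An example of classification by Mori-reduction}, arXiv:0802.2481.
\bibitem[I]{I} V. Iskovskikh, \emph{Minimal models of rational surfaces over
arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 19--43.
\bibitem[M]{M} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and
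the Mathieu group}, Invent. Math. 94 (1988), 183--221.
\bibitem[N]{N} V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3
surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.
\bibitem[O]{O} K. Oikawa, \emph{Notes on conformal mappings of a Riemann surface
onto itself}, K\=odai Math. Sem. Rep. 8 (1956), 23--30.
\bibitem[X]{X} G. Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst.
Fourier 46 (1996), 73--88.
\bibitem[Z]{Z} D.-Q. Zhang, \emph{Quotients of K3 surfaces modulo involutions},
Japan. J. Math. 24 (1998), 335--366.
\end{thebibliography}
\end{document}
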